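\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\real}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ray}{ray}
\DeclareMathOperator{\opt}{opt}

\title{Size versus Storage in the Simplification of Trajectory Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau$ be a polygonal curve in $\real^d$ that arrives in a stream, and let $\kappa$ be the least size of a curve within Fr\'echet distance $\delta$ of $\tau$. Cheng, Huang and Jiang maintain a curve with error $(1+\eps)\delta$ and at most $2\kappa-2$ vertices in $O(\eps^{-\alpha})$ working storage, where $\alpha=2(d-1)\lfloor d/2\rfloor^2+d$. We improve both the size and the storage, and we prove lower bounds for both.

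For every integer $h\ge1$, we obtain at most $\kappa+(\kappa-2)/h$ vertices in $O(h\eps^{-3d-1})$ storage. Every algorithm with this guarantee needs $\Omega(h+\eps^{-(d-1)/2})$ bits when $\eps\le1/2000$. So the dependence on $h$ is optimal, and the right exponent of $1/\eps$ is linear in $d$. The guarantee of $\kappa$ vertices needs storage linear in the length of the stream, even in the plane.

For $2\kappa-2$ vertices, we reduce the storage to $O(\eps^{-1/2})$ in the plane, where the exponent is optimal, and to $O(\eps^{-(d+1)/2})$ for $d\ge3$. We also maintain a $(1+\eps)$-approximation of the best curve of size $k$ that has $k$ vertices instead of $2k-2$.
\end{abstract}

\section{Introduction}

A device that records a trajectory often has to compress it on the way, with a small buffer and no second look at the data. Cheng, Huang and Jiang~\cite{CHJ} showed that this is possible with global quality guarantees and a buffer whose size does not depend on the trajectory. Their output may be twice as large as necessary, and the exponent of $1/\eps$ in their buffer size is cubic in the dimension. We ask how much of either loss is forced by streaming.

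The vertices of a curve $\tau=(v_1,v_2,\ldots)$ in $\real^d$ arrive one by one, where $d\ge2$ is a constant. An algorithm has a working storage and a write-only output. At any time, its simplified curve $\sigma$ is the sequence of vertices already written, followed by some vertices held in the storage. The guarantees must hold for every prefix of the stream.

The \emph{Fr\'echet distance} $d_F(\sigma,\tau)$ is the least $r$ such that two points can traverse $\sigma$ and $\tau$, without moving backward, while staying within distance $r$. Points that are visited simultaneously are \emph{matched}. We write $|\sigma|$ for the number of vertices, $\tau[x,y]$ for a subcurve, and $\circ$ for concatenation. A simplified curve has at least two vertices, which may coincide and may lie anywhere in $\real^d$. The \emph{$\delta$-simplification problem} asks for a curve that attains
$\kappa(\tau,\delta)=\min\{|\sigma|:d_F(\sigma,\tau)\le\delta\}$.
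The \emph{$k$-simplification problem} asks for one that attains
$\opt_k(\tau)=\min\{d_F(\sigma,\tau):|\sigma|\le k\}$.

Our upper bounds count words of a real RAM with floors, logarithms, and roots of polynomials of constant degree. Our lower bounds count bits.

\subsection{Related works}

\noindent{\bf Static simplification.} Let $n=|\tau|$ and $\kappa=\kappa(\tau,\delta)$. Guibas et al.~\cite{GHMS} solve the planar problem in $O(n^2\log^2n)$ time by stabbing disks in order. In $\real^d$ and with error $(1+\eps)\delta$, van de Kerkhof et al.~\cite{KKLMW} obtain $2\kappa-2$ vertices in near-quadratic time. Cheng and Huang~\cite{CH} obtain $(1+1/h)\kappa$ vertices in $n^{O(h)}$ time for fixed $\eps$ and $h$. These algorithms keep the whole input.

\vspace{5pt}
\noindent{\bf Streaming simplification.} Abam et al.~\cite{ABHZ} treat planar $k$-simplification with vertices taken from the input, using $2k$ vertices and a constant error factor. For the discrete Fr\'echet distance, see~\cite{DPS,FF}. The closest work is~\cite{CHJ}. Let $\alpha=2(d-1)\lfloor d/2\rfloor^2+d$. Its main theorem gives error $(1+\eps)\delta$ and $2\kappa-2$ vertices, with $O(\eps^{-\alpha})$ storage and $O(\eps^{-\alpha}\log\frac1\eps)$ time per vertex. Its second theorem gives error $(1+\eps)\opt_k(\tau)$ with $2k-2$ vertices. We know of no later improvement of these streaming bounds.

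\subsection{Our results}

\noindent{\bf Streaming $\pmb\delta$-simplification.} All entries below are for error $(1+\eps)\delta$. The algorithms are deterministic, and their bounds depend on neither the size nor the spread of $\tau$.

\begin{center}
\begin{tabular}{lll}
\hline
Size of $\sigma$ & Working storage & Source\\
\hline
$2\kappa-2$ & $O(\eps^{-\alpha})$, with $\alpha=4,7,28$ for $d=2,3,4$ & \cite{CHJ}\\
$\kappa+(\kappa-2)/h$ & $O(h\eps^{-3d-1})$ & Theorem~\ref{thm:main}\\
$2\kappa-2$ & $O(\eps^{-1/2})$ for $d=2$, \ $O(\eps^{-(d+1)/2})$ for $d\ge3$ & Theorem~\ref{thm:small}\\
\hline
$\kappa+(\kappa-2)/h$ & $\Omega(h+\eps^{-(d-1)/2})$ bits & Theorems~\ref{thm:lbh} and~\ref{thm:lbe}\\
$\kappa$ & $\Omega(|\tau|)$ bits & Theorem~\ref{thm:lbh}\\
\hline
\end{tabular}
\end{center}

The factor two in~\cite{CHJ} comes from joining greedy segments by extra edges. We cut the stream into nearly straight pieces, in each of which an optimal curve can be assumed to bend once. We then summarize all possible bends of a piece in bounded storage.

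\vspace{5pt}
\noindent{\bf Lower bounds.} They hold for $\eps\le1/2000$ and for randomized algorithms. The bound $\Omega(h)$ uses a planar curve that can be followed along two tracks. Changing tracks costs a vertex, and the right track is revealed only after the algorithm has had to write.

\vspace{5pt}
\noindent{\bf Streaming $\pmb k$-simplification.} Theorem~\ref{thm:k} gives error $(1+\eps)\opt_k(\tau)$ with at most $k$ vertices. The storage and the time per vertex are $k\eps^{-O(d)}$.

\section{Streaming $\pmb\delta$-simplification}\label{sec:main}

Scale so that $\delta=1$. Let $\eta$ be $\eps$ divided by a large constant, which is chosen after all other constants. Fix a cubic lattice $Z$ of covering radius $\eta$, and let $[x]$ be a lattice point nearest to $x$. Let $B(x,r)$ be the closed ball, and put $Z_x=Z\cap B(x,1+\eta)$. Let $\ray(x,y)=\{x+t(y-x):t\ge0\}$.

An oriented segment or line \emph{$r$-stabs} $(p_1,\ldots,p_m)$ if it contains points $x_1,\ldots,x_m$, in this order and not necessarily distinct, with $\|x_i-p_i\|\le r$. Linear interpolation gives the following facts.
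\begin{enumerate}[(F1)]
\item Moving each vertex of a curve by at most $r$ moves the curve by at most $r$ in $d_F$.
\item Let $\pi=(w_0,\ldots,w_n)$ with $n\ge1$, let $a\in B(w_0,r)$, and let $a'\in B(w_n,r)$. Then $d_F(aa',\pi)\le r$ if and only if $aa'$ $r$-stabs $\pi$. Also, $d_F((a,u,a'),\pi)\le r$ if and only if, for some $i<n$, the segment $au$ $r$-stabs $(w_0,\ldots,w_i)$, the segment $ua'$ $r$-stabs $(w_{i+1},\ldots,w_n)$, and $\dist(u,w_iw_{i+1})\le r$.
\end{enumerate}
Call $\pi$ \emph{straight} if every prefix $(w_0,\ldots,w_i)$ is within Fr\'echet distance $5$ of $w_0w_i$.

\subsection{Algorithm}

We use two data structures, which are built in Lemmas~\ref{lem:ray} and~\ref{lem:bend}.

A \emph{ray sketch} at a point $p$ reads a sequence of points. It accepts a query point $q$ if $pq$ $(1+2\eta)$-stabs the sequence, and only if $pq$ $(1+4\eta)$-stabs it. It plays the role of the polytopes $S_a[p]$ of~\cite{CHJ}.

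A \emph{bend sketch} reads a straight curve $\pi=(w_0,\ldots,w_n)$. Let $L=\|w_n-w_0\|$. Given $a\in Z_{w_0}$ and $a'\in Z_{w_n}$, it returns a set $U(a,a')$ of $O(\eta^{-d-1})$ segments. These are parallel to $w_0w_n$, have length at most $\eta L$, and may be single points. For a constant $\beta\ge4$, they satisfy:
\begin{enumerate}[(B1)]
\item every point $u$ of these segments has $d_F((a,u,a'),\pi)\le1+\beta\eta$;
\item every point $u^*$ with $d_F((a,u^*,a'),\pi)\le1+\eta$ is within $\eta$ of one of them.
\end{enumerate}

The procedure {\sc Follow} keeps a curve $\sigma$, a \emph{checkpoint} $c$ on $\tau$, a bend sketch, and a ray sketch at each $a\in Z_c$. After $v_i$ is processed, the sketches have read the vertices of $\tau[c,v_i]$. The procedure also keeps a set of \emph{fans}. A fan $(I,a,\zeta)$ consists of a segment $I$, a point $a\in Z_c$, and a list $\zeta$ of points. It stands for the curves that follow $\zeta$, turn in $I$, and then pass near $a$. Propagating segments of candidate vertices through small cells is an idea of Cheng and Huang~\cite{CH}. We say that $u$ \emph{sees $y$ through $a$} if $\dist(a,uy)\le(\lambda+1)\eta$, where the constant $\lambda\ge1$ is fixed in Lemma~\ref{lem:follow}.

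Initially $c=v_1$ and $\sigma=(v_1,v_1)$, and the fans are $(\{a\},a,\emptyset)$ for $a\in Z_c$. The vertex $v_{i+1}$ is processed as follows.
\begin{enumerate}
\item Feed $v_{i+1}$ to the ray sketches. Look for a fan $(I,a,\zeta)$, a point $u\in I$, and a point $b\in Z_{v_{i+1}}$ such that $u$ sees $b$ through $a$ and the ray sketch at $a$ accepts $b$. If they exist, set $\sigma\gets\zeta\circ(u,b)$, feed $v_{i+1}$ to the bend sketch, and skip the remaining steps.
\item Let $c'$ be the last point of $v_iv_{i+1}$ with $\dist(v_i,cc')\le2$. Feed $c'$ to the bend sketch, and let $L=\|c'-c\|$.
\item For each $a\in Z_c$, $a'\in Z_{c'}$ and $J\in U(a,a')$, look for a fan $(I,a,\zeta)$ and points $u\in I$ and $y\in J$ such that $u$ sees $y$ through $a$. If they exist, take one such choice and create the fan $(I',a',\zeta\circ(u))$. Here $I'=J$ if $\|y-c\|\ge L/2$, and $I'=\{y\}$ otherwise.
\item Write $\sigma=\zeta\circ(y)$, and create the fan $(\{y\},a',\zeta)$ for each $a'\in Z_{c'}$.
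\item Discard the old fans. Set $\sigma\gets\sigma\circ(v_{i+1})$ and $c\gets c'$. Start new sketches on $(c',v_{i+1})$.
\end{enumerate}

The algorithm {\sc Simplify}$(h)$ runs {\sc Follow}. When a vertex $v_{i+1}$ would raise $|\sigma|$ to $h+2$, it writes the current $\sigma$ and starts a new run from $v_{i+1}$. This is a streaming form of the division into blocks in~\cite{CH}.

\subsection{Analysis}

\begin{lemma}\label{lem:ray}
A ray sketch needs $O(\eta^{1-d})$ storage and time per operation.
\end{lemma}
\begin{proof}
Project the dyadic grids on the boundary of a cube onto the unit sphere. This gives nested partitions into cells. Fix a unit vector $w_D$ in each cell $D$. Let $R$ be $2$ plus the largest distance from $p$ to a point read. We use the coarsest partition whose cells have diameter at most $\eta/R$. Some of its cells are \emph{live} and carry a number $t_D$. Initially $R=2$, and all cells are live with $t_D=0$.

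When $x$ arrives, update $R$. Replace each live cell by its descendants in the new partition, which inherit its number. Then raise each $t_D$ to the least $t\ge t_D$ with $\|p+tw_D-x\|\le1+3\eta$, and kill $D$ if there is no such $t$. If $R$ has grown, only the $O(\eta^{1-d})$ cells within angle $O(1/R)$ of $x-p$ can survive, and we generate only these. This gives the bounds.

Accept $q=p+tw$, where $\|w\|=1$ and $t\ge0$, if $w$ lies in a live cell $D$ with $t_D\le t$. At each step, the cell $D$ containing $w$ satisfies $\|sw-sw_D\|\le\eta$ for all $s\in[0,R]$. Suppose that $pq$ $(1+2\eta)$-stabs the input at distances $s_1\le s_2\le\cdots$ from $p$. By induction, the cell of $w$ survives step $i$ with a number at most $s_i$, so $q$ is accepted. Conversely, if $q$ is accepted, the successive numbers of the cells of $w$ show that $pq$ $(1+4\eta)$-stabs the input.
\end{proof}

\begin{lemma}\label{lem:bend}
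A bend sketch needs $O(\eta^{-3d-1})$ storage and time per operation.
\end{lemma}
\begin{proof}
Put $w_0$ at the origin. Let $e$ be a unit vector with $w_n=Le$ at the time of the query. The updates will not use $e$. Write $x=\bar xe+x^\perp$ with $x^\perp\perp e$. By straightness, points $x,y$ of $\pi$ with $x$ not after $y$ satisfy
\begin{equation}\label{eq:straight}
\|x^\perp\|\le5,\qquad -5\le\bar x\le L+5,\qquad \bar x\le\bar y+10.
\end{equation}
Call the point $u^*$ in (B2) \emph{near} if it is within $1/\eta$ of $w_0$ or $w_n$, and \emph{far} otherwise.

\medskip\noindent\emph{Near bends.}
Keep a ray sketch at each $a\in Z_{w_0}$. When $w_{i+1}$ arrives, consider each $u\in Z$ that is within $1+2\eta$ of $w_iw_{i+1}$ and within $2/\eta$ of $w_0$ or $w_{i+1}$. For each $a$ whose sketch accepts $u$, start an empty ray sketch $R(a,u)$ at $u$, replacing any older one. Then feed $w_{i+1}$ to all ray sketches. Discard $R(a,u)$ if $u$ is farther than $2/\eta$ from both $w_0$ and $w_{i+1}$. By~\eqref{eq:straight}, only $O(\eta^{-d-1})$ points $u$ are in use, so the cost is $O(\eta^{-3d})$.

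Put $u$ into $U(a,a')$ if $R(a,u)$ accepts $a'$. Then (B1) follows from (F2). Suppose that $u^*$ is near. Let $u=[u^*]$, and let $i$ be the index that (F2) gives for $u$ and $r=1+2\eta$. By~\eqref{eq:straight}, $u$ is within $2/\eta$ of $w_0$ or of all of $w_{i+1},\ldots,w_n$. So $R(a,u)$ is started when $w_{i+1}$ arrives and is not discarded afterward. A replacement only shortens its input. Hence it accepts $a'$, which proves (B2) for near points.

\medskip\noindent\emph{The summary for far bends.}
Cut every edge into $\lceil1/\eta\rceil$ equal parts and round all vertices to $Z$. The resulting curve $\pi'=(p_0,\ldots,p_m)$ is within $\eta$ of $\pi$. Let $s_j=\max(1,\|p_j\|)$, and let $g_j$ be a unit vector with $p_j=\|p_j\|g_j$. By~\eqref{eq:straight}, $p_j=s_je+O(1)$ and $g_j=e+O(1/s_j)$.

Let $C$ be a large constant. We keep the set $Q_0$ of all $p_j$ with $\|p_j\|\le C$. We also keep a set $Q$: when $p_j$ arrives, it is added to $Q$, and the points farther than $C$ from $p_j$ are removed. Both sets have size $O(\eta^{-d})$. For each $q\in Q$ we then create the \emph{pair} $(q,p_j)$, with \emph{position} $s_j$. If $i\le j$ and $\bar p_j\le\bar p_i+5$, then $p_i,\ldots,p_j$ are within $O(1)$ of $p_i$ by~\eqref{eq:straight}. In this case $p_i$ is still in $Q$, and the pair $(p_i,p_j)$ is created.

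The \emph{type} of a pair $(q,p)$ with position $s$, relative to a unit vector $g$, is $([q-sg],[p-sg])$. Pairs are inserted into \emph{bins}. For each type, a bin retains only one pair of least position and one of greatest position. A new pair goes to bin $\lfloor\log_{1+\eta}s\rfloor$, where types are relative to the vector $g_j$ of the first $p_j$ that used this bin. There is one more bin, the \emph{archive}. After $p_j$ is processed, each bin $l$ with $(1+\eta)^{l+1}\le\eta s_j$ is emptied into the archive, and the moved pairs get new types relative to $g_j$. This treatment of old scales follows Chan's doubling technique~\cite{Chan}.

At any time $O(\eta^{-1}\log\frac1\eta)$ bins are nonempty. Each has $O(\eta^{-2d})$ types, because $q-sg$ and $p-sg$ are bounded. If $L\ge1$, two pairs of the same type in the same bin satisfy
\begin{equation}\label{eq:type}
|s-s'|=O(\eta L),\qquad q-q'=(s-s')e+O(\eta),\qquad p-p'=(s-s')e+O(\eta).
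\end{equation}
In an ordinary bin, this holds because $|s-s'|=O(\eta s)$ and $g=e+O(1/s)$. In the archive, it holds because $s\le\eta s_j$ implies $s=O(\eta L)$ and $sg_j=se+O(\eta)$.

\medskip\noindent\emph{The query.}
The candidates are the points $u=\theta e+o$, where $\frac1{2\eta}\le\theta\le L-\frac1{2\eta}$ and $o$ belongs to an $\eta$-net of the ball of radius $7$ in $e^\perp$. They exist only if $L\ge1/\eta$. The curve $(a,u,a')$, with both ends prolonged, is a graph $\{te+f(t):t\in\real\}$ with $f(t)\perp e$. Both slopes of $f$ are $O(\eta)$, and at least one is $O(1/L)$.

Let $\phi(y;q,p)$ be the least $r$ such that the line $y+\real e$ $r$-stabs $(q,p)$. This function is convex in $y$ and $1$-Lipschitz in each argument. It is unchanged when $q$ and $p$ are shifted by the same multiple of $e$. The \emph{cost} of a pair $(q,p)$ with position $s$ is $\phi(f(s);q,p)$. For a large constant $C'$, say that $u$ \emph{passes} if
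\begin{itemize}
\item every retained pair has cost at most $1+C'\eta$, and
\item all of $Q_0$ is within $1+C'\eta$ of $a+\real_{\ge0}e$, and all of $Q$ is within $1+C'\eta$ of $a'-\real_{\ge0}e$.
\end{itemize}
Cut the range of $\theta$ into $\lceil1/\eta\rceil$ equal intervals. For each $o$ and each interval, add the convex hull of the passing candidates, if any, to $U(a,a')$. For fixed $o$, each retained pair restricts $\theta$ to a union of $O(1)$ closed intervals. So sorting finds all hulls in $O(\eta^{-3d}\log^2\frac1\eta)$ time.

If $u^*$ is far, some candidate $u$ is within $\eta$ of it, and $d_F((a,u,a'),\pi')\le1+3\eta$. The points matched to a pair with position $s$ have coordinate $s+O(1)$ along $e$, so they are within $O(\eta)$ of $f(s)+\real e$. Likewise, the points matched to $Q_0$ and $Q$ are within $O(\eta)$ of the two rays. Hence $u$ passes, which proves (B2).

It remains to prove (B1) for a point $u$ in one of the hulls. We do this in four steps.

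\medskip\noindent\emph{Retained pairs have cost at most $1+O(\eta)$.}
The point $u$ lies between passing candidates with parameters $\theta_1\le\theta\le\theta_2\le\theta_1+\eta L$ and functions $f_1,f_2$. By convexity of $\phi$, it suffices to show that $f(t)$ is within $O(\eta)$ of the segment $f_1(t)f_2(t)$. For $t\notin(\theta_1,\theta_2)$ it lies on that segment, since $f(t)$ moves monotonically along a line as $\theta$ varies. Let $t\in(\theta_1,\theta_2)$. By symmetry, assume that $\theta\ge L/2$. Then all three first slopes are $O(1/L)$, so $f_2(t)=o+O(\eta)$. If $t\le\theta$, then $f(t)=o+O(\eta)$ too. Otherwise $f(t)$ lies between $o$ and $f_1(t)$.

\medskip\noindent\emph{All created pairs have cost at most $1+O(\eta)$.}
We first note that
\begin{equation}\label{eq:mono}
t_1\le t_2\le t_3\le t_1+O(\eta L)\quad\Longrightarrow\quad\dist\bigl(f(t_2),f(t_1)f(t_3)\bigr)=O(\eta).
\end{equation}
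This is clear if $\theta\notin[t_1,t_3]$. Otherwise, keep $f(\theta)$ and replace the slope of size $O(1/L)$ by zero. On $[t_1,t_3]$ this changes $f$ by $O(\eta)$, and the new function moves monotonically along a line.

A pair dropped from a bin lies, in position, between two pairs of its type that the bin retains to the end or until it is emptied. By~\eqref{eq:type}, \eqref{eq:mono} and the properties of $\phi$, its cost exceeds the larger of their costs by at most $O(\eta)$. Apply this once to the archive and once to the ordinary bins.

\medskip\noindent\emph{The vertices of $\pi'$ can be matched in order.}
Let $T_i=\{t:\|te+f(s_i)-p_i\|\le r\}$ for a sufficiently large $r=1+O(\eta)$. This interval lies in $[\bar p_i-2,\bar p_i+2]$, and it is nonempty because of the pair $(p_i,p_i)$. We have $\min T_i\le\max T_j$ for $i\le j$. Indeed, this is trivial if $\bar p_j>\bar p_i+5$. Otherwise the pair $(p_i,p_j)$ was created, and $f(s_i)=f(s_j)+O(\eta)$.

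Similarly, $\bar a\le\max T_i$: either $\bar p_i>\bar a+2$, or $p_i\in Q_0$ and $f(s_i)=a^\perp+O(\eta)$. Also $\min T_i\le\bar a'$: either $\bar p_i<\bar a'-2$, or $\bar p_m\le\bar p_i+5$, in which case $p_i\in Q$ and $f(s_i)=a'^\perp+O(\eta)$. Therefore $t_i=\max(\bar a,\min T_0,\ldots,\min T_i)$ lies in $T_i\cap[\bar a,\bar a']$. The points $x_i=t_ie+f(t_i)$ appear in order on $(a,u,a')$, and $\|x_i-p_i\|\le1+O(\eta)$.

\medskip\noindent\emph{The bend is close to its edge.}
Choose $i$ with $t_i\le\theta\le t_{i+1}$. If $\theta$ is within $2$ of $t_i$ or $t_{i+1}$, then $u$ is within $O(\eta)$ of $x_ix_{i+1}$, because all slopes are $O(\eta)$. Otherwise $p_ip_{i+1}$ contains a point $z$ with $\bar z=\theta$. The subdivision ensures that $t_{i+1}-t_i=O(\eta L)$ and that $z^\perp,p_i^\perp,p_{i+1}^\perp$ agree up to $O(\eta)$. So $f(t_i)$ and $f(t_{i+1})$ are within $1+O(\eta)$ of $z^\perp$, and by~\eqref{eq:mono} so is $f(\theta)$. In both cases $\dist(u,p_ip_{i+1})\le1+O(\eta)$. Now (F2) gives (B1).
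\end{proof}

\begin{lemma}\label{lem:follow}
After reading $\tau$, {\sc Follow} has $d_F(\sigma,\tau)\le1+\eps$ and $|\sigma|\le\kappa(\tau,1)$. It uses $O(|\sigma|\eps^{-3d-1})$ storage and $O(\eps^{-5d-2})$ time per vertex.
\end{lemma}
\begin{proof}
The bend sketch always reads a straight curve. Indeed, $\tau[c,v_i]$ is a segment or was accepted in step~1, so it is within Fr\'echet distance $3$ of $cv_i$. In step~2, $(c,v_i,c')$ is within Fr\'echet distance $2$ of $cc'$.

We need an observation on sliding. In step~3, write $c'=c+Le$ with $\|e\|=1$. Let $x,y$ be within distance $8$ of the line $c+\real e$, with $\|x-y\|\ge L/3-3$. Then, for an absolute constant $\lambda_0$,
\begin{equation}\label{eq:slide}
\dist\bigl(y+te,\ray(x,y)\bigr)\le\lambda_0\eta\qquad\text{whenever }|t|\le\eta L.
\end{equation}
This is trivial for $L\le36$. Otherwise $\|x-y\|\ge L/4$, so the ray has direction $\pm e+O(1/L)$, and we can move along it instead of along $e$. Put $\lambda=\lambda_0+1$, $\mu=\lambda+1+\lambda_0$, and $\rho=1+(\beta+\mu)\eta\le1+\eps$.

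Suppose that step~5 has been executed $j$ times. Then $|\sigma|=j+2$, and every list $\zeta$ has $j$ points. We prove by induction that $\sigma$ has error at most $\rho$ and the claimed size, together with the following invariants.
\begin{enumerate}[(i)]
\item For every fan $(I,a,\zeta)$, all $u\in I$ and $x\in B(a,\mu\eta)$ satisfy $d_F(\zeta\circ(u,x),\tau[v_1,c])\le\rho$.
\item Every $a\in Z_c$ occurs in a fan. If $d_F((u_0,\ldots,u_j,x),\tau[v_1,c])\le1$, then some fan $(I,[x],\zeta)$ has $\dist(I,\ray(x,u_j))\le\lambda\eta$.
\item If $j\ge1$, no curve with $j+1$ vertices is within distance $1$ of a prefix that ends after $c$.
\end{enumerate}
All of this holds initially.

We first draw a consequence. Let $(u_0,\ldots,u_{j+1})$ be within distance $1$ of $\tau[v_1,t]$, where $t$ is not before $c$. By (iii), or trivially if $j=0$, some $x\in u_ju_{j+1}$ is matched to $c$. By (ii), some fan $(I,[x],\zeta)$ has a point $u\in I$ within $\lambda\eta$ of a point $z\in\ray(x,u_j)$. Since $x\in zu_{j+1}$,
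\begin{equation}\label{eq:see}
\text{$u$ sees every point of $B(u_{j+1},\eta)$ through $[x]$.}
\end{equation}

Suppose that step~1 succeeds. Choose $x\in ub$ within $\mu\eta$ of $a$. Then $xb$ is within $1+(4+\mu)\eta\le\rho$ of $\tau[c,v_{i+1}]$. By (i), the new $\sigma$ has error at most $\rho$. Its size and the invariants are unchanged, and $\kappa$ does not decrease along the stream.

Suppose now that step~1 fails. No curve $(u_0,\ldots,u_{j+1})$ is within distance $1$ of $\tau[v_1,v_{i+1}]$, since otherwise step~1 would succeed with $a=[x]$ and $b=[u_{j+1}]$ by~\eqref{eq:see}. So $\kappa(\tau[v_1,v_{i+1}],1)\ge j+3$, which is the new size of $\sigma$. Appending $v_{i+1}$ to both curves does not increase the error. We check the invariants for $c'$.

\emph{Invariant} (iii). Let a curve with $j+2$ vertices be within distance $1$ of $\tau[v_1,t]$, where $t$ is after $v_i$. We have just seen that $t$ is before $v_{i+1}$. The last edge of the curve contains points matched to $c$, $v_i$ and $t$, in this order. So $\dist(v_i,ct)\le2$, and $t$ is not after $c'$.

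\emph{Invariant} (i). For the fans of step~4, this follows from the error bound on $\sigma$ and (F1). Consider a fan $(I',a',\zeta\circ(u))$ of step~3, and let $y'\in I'$. We claim that $\dist(a,uy')\le\mu\eta$. This is clear if $I'=\{y\}$. Otherwise, take $x_0\in uy$ within $(\lambda+1)\eta$ of $a$. By~\eqref{eq:slide}, $y'$ is within $\lambda_0\eta$ of some $z\in\ray(x_0,y)$. As $x_0\in uz$, the claim follows.

Now choose $x\in uy'\cap B(a,\mu\eta)$, and let $x'\in B(a',\mu\eta)$. By (B1) and (F1), $(x,y',x')$ is within $\rho$ of $\tau[c,c']$. By the old invariant, $\zeta\circ(u,x)$ is within $\rho$ of $\tau[v_1,c]$. These two curves together form $\zeta\circ(u,y',x')$.

\emph{Invariant} (ii). Step~4 gives the first assertion. Let $(u_0,\ldots,u_{j+1},x')$ be within distance $1$ of $\tau[v_1,c']$. If $u_{j+1}$ is matched to a point not before $c$, let $u^*=u_{j+1}$, and take $x$, the fan and $u$ from~\eqref{eq:see}. Otherwise, some $x\in u_{j+1}x'$ is matched to $c$. Then let $u^*=x$, and take any fan $(I,[x],\zeta)$ and any $u\in I$.

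In both cases, $d_F((x,u^*,x'),\tau[c,c'])\le1$, the point $u$ sees all of $B(u^*,\eta)$ through $[x]$, and $\ray(x',u^*)\subseteq\ray(x',u_{j+1})$. By (B2), some $J\in U([x],[x'])$ contains a point $y^*\in B(u^*,\eta)$. So step~3 creates a fan for $J$. If $I'=J$, we are done. Otherwise $I'=\{y\}$ with $\|y-c\|<L/2$, and hence $\|x'-u^*\|\ge L/3-3$. By~\eqref{eq:slide}, the point $u^*+(y-y^*)$ is within $\lambda_0\eta$ of $\ray(x',u^*)$. Thus $y$ is within $\lambda\eta$ of this ray.

Finally, there are $O(\eta^{-3d-1})$ fans at any time. Each list is stored as its last point and a pointer to an older list, which gives the storage bound. Step~3 dominates the time. It makes $O(\eta^{-2d})$ queries and compares each fan with $O(\eta^{-2d-1})$ segments. A comparison finds the distance from $a$ to the convex hull of $I\cup J$, which takes constant time.
\end{proof}

\begin{theorem}\label{thm:main}
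Let $\eps\in(0,1)$ and $\delta>0$, and let $h\ge1$ be an integer. For the stream $\tau$ read so far, and $\kappa=\kappa(\tau,\delta)$, {\sc Simplify}$(h)$ produces a curve $\sigma$ with
\[
d_F(\sigma,\tau)\le(1+\eps)\delta\qquad\text{and}\qquad|\sigma|\le\kappa+\lfloor(\kappa-2)/h\rfloor.
\]
It uses $O(h\eps^{-3d-1})$ working storage. Each vertex takes $O(\eps^{-5d-2})$ time, plus $O(1)$ per vertex written.
\end{theorem}
\begin{proof}
Only the size is not immediate from Lemma~\ref{lem:follow} and (F1). Let the runs start at the vertices $z_0,\ldots,z_B$, and let the curve of the last run have $m\ge2$ vertices. By Lemma~\ref{lem:follow}, $\kappa(\tau[z_{b-1},z_b],\delta)\ge h+2$ for $1\le b\le B$. Cut an optimal curve at points matched to $z_1,\ldots,z_B$. Each of the first $B$ parts has at least $h$ interior vertices, and the last has at least $m-2$. Hence $\kappa\ge Bh+m$. It follows that $|\sigma|=B(h+1)+m\le\kappa+B$ and $B\le(\kappa-2)/h$.
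\end{proof}

For $h=1$, a run only has to maintain a segment with error at most $1+\eps$. It may stop as soon as no segment has error at most $1$. The ray sketches at the points $a\in Z_{v_1}$ suffice for this, since any live cell $D$ gives the segment from $a$ to $a+t_Dw_D$. So $2\kappa-2$ vertices are possible with $O(\eps^{1-2d})$ storage and worst-case time per vertex. This already improves both bounds of~\cite{CHJ} in every dimension. The next section reduces the storage further.

\section{Streaming $\pmb\delta$-simplification in near-optimal storage}

Consider one run with $h=1$. Let its vertices be $v_1,\ldots,v_m$, with $v_1$ at the origin, and let $r=1+\eta$. We maintain a test for oriented lines. It accepts every line that $r$-stabs $(v_1,\ldots,v_m)$, and only lines that $(1+O(\eta))$-stab it.

An \emph{$\eta$-kernel} of a point set is a subset that retains at least a $1-\eta$ fraction of its width in every direction. It can be maintained under insertions in $O(\eta^{-(d-1)/2}\log\frac1\eta)$ storage~\cite{ZZ}. In the plane, $O(\eta^{-1/2})$ storage and $O(\log\frac1\eta)$ amortized time per insertion suffice~\cite{AY}.

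\subsection{Algorithm}

Let $N$ be a $\sqrt\eta$-net of the unit sphere, of size $O(\eta^{-(d-1)/2})$. For each $n\in N$, keep a vertex $q_n$ that maximizes $n\cdot v$. When $v_j$ arrives, and before these are updated, the pairs $(q_n,v_j)$ with $q_n\ne v_j$ are declared \emph{candidates}. For a candidate $(p,q)$, let $\Lambda=B(p,r)\cap B(q,r)$. If $\Lambda\neq\emptyset$, let $x_n$ minimize $n\cdot x$ over $\Lambda$, and put $z_n=x_n+rn$ for each $n\in N$.

Every vertex is inserted into an $\eta$-kernel $K$. A line $\ell=x+\real w$, with $\|w\|=1$, is accepted if all of $K$ is within distance $r$ of $\ell$ and the following further conditions hold.

\vspace{5pt}
\noindent{\bf The plane.} Let $\mathsf J$ be the rotation by a right angle. For a candidate $(p,q)$ with $\Lambda=\emptyset$, require $w\cdot(q-p)>0$. Together these requirements confine $w$ to one arc. For any other candidate, insert $z_n$ into a kernel $K_+$ if $n\cdot\mathsf J(p-q)\ge0$, and into a kernel $K_-$ if $n\cdot\mathsf J(p-q)\le0$. Require $\pm\mathsf Jw\cdot(z-x)\le r$ for all $z\in K_\pm$.

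\vspace{5pt}
\noindent{\bf Higher dimensions.} Call a candidate $(p,q)$ \emph{sure} if $(p-q)\cdot p>3\|p-q\|$. For a sure candidate, insert all $z_n$ into $K$, or reject every line if $\Lambda=\emptyset$. Let $C$ be a large constant. For each $n\in N$ and each multiple $t\in[-C,C]$ of $\eta$, keep the first and the last vertex with $n\cdot v\ge t$. These vertices, together with $v_1$ and the $q_n$, are the \emph{markers}. Require that $\ell$ $r$-stabs the markers in their order of arrival.

\vspace{5pt}
After reading $v_m$, take $\eta$-nets of the unit spheres around $v_1$ and $v_m$. For each $a$ in the first net and $b$ in the second, test a line that passes through $a$ and then $b$. If one is accepted, the current segment is its part from the entry into $B(v_1,1+\eps)$ to the exit from $B(v_m,1+\eps)$. Otherwise, write the previous segment and start a new run from $v_m$.

\subsection{Analysis}

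We use three elementary facts.
\begin{enumerate}[(L1)]
\item If $n_0$ and $w$ are unit vectors with $n_0\cdot w\ge0$, then some $n\in N$ has $n\cdot w\ge0$ and $\|n-n_0\|=O(\sqrt\eta)$. Hence $n\cdot n_0=1-O(\eta)$. To find $n$, round the direction of $n_0+2\sqrt\eta\,w$ to $N$.
\item If $\ell$ $r$-stabs $(p,q)$ and $w\cdot(p-q)\ge0$, then $\ell$ meets $\Lambda$. Otherwise the two chords would be disjoint and in the wrong order.
\item $\Lambda\subseteq B(z_n,r)$. This standard property of intersections of equal balls is trivial if $\Lambda$ is a point. Otherwise, optimality of $x_n$ gives $n=\sum_l\lambda_ln_l$ with $\lambda_l\ge0$, where the $n_l$ are the inward unit normals of the bounding spheres through $x_n$. Each $y\in\Lambda$ has $\|y-x_n\|^2\le2r\,n_l\cdot(y-x_n)$. Since $\sum_l\lambda_l\ge1$, we get $\|y-x_n\|^2\le2r\,n\cdot(y-x_n)$.
\end{enumerate}

\begin{lemma}\label{lem:complete}
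Every line that $r$-stabs $(v_1,\ldots,v_m)$ is accepted.
\end{lemma}
\begin{proof}
The conditions on vertices and markers clearly hold. Let $d\ge3$, and let $(p,q)$ be sure. We have $p=sw+y$ with $s\ge0$ and $\|y\|\le2r\le3$. So $s\,w\cdot(p-q)>0$. By (L2), $\ell$ meets $\Lambda$, and by (L3) every $z_n$ is within $r$ of $\ell$.

Let $d=2$. The arc condition follows from (L2). By symmetry, consider a point $z_n$ inserted into $K_+$. If $\ell$ meets $\Lambda$, use (L3). Otherwise $\mathsf Jw\cdot\mathsf J(p-q)<0$ by (L2). The point $z_n$ is $p$, or $q$, or a point of a shorter arc from $p$ to $q$ centered at a corner of $\Lambda$. In each case it lies in the half-disk with diameter $pq$ on the side of $\mathsf J(p-q)$. As $\mathsf Jw$ points to the other side, $\mathsf Jw\cdot z_n\le\max(\mathsf Jw\cdot p,\mathsf Jw\cdot q)\le\mathsf Jw\cdot x+r$.
\end{proof}

\begin{lemma}\label{lem:sound}
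Every accepted line $(1+O(\eta))$-stabs $(v_1,\ldots,v_m)$.
\end{lemma}
\begin{proof}
Let $\ell$ be accepted. Apply the kernel property in the directions orthogonal to $w$. It shows that every point inserted into $K$ is within $r_1=r+3\eta$ of $\ell$.

Call two vertices $(p,q)$, with $p$ not later than $q$, a \emph{$t$-inversion} at $x\in\ell$ if
\[
\dist(p,x-\real_{\ge0}w)>t\qquad\text{and}\qquad\dist(q,x+\real_{\ge0}w)>t.
\]
Then $\ell$ does not $t$-stab $(p,q)$. For $t\ge r_1$ we also have $w\cdot q<w\cdot x<w\cdot p$. Conversely, if $t\ge r_1$ and $\ell$ fails to $t$-stab a subsequence of the vertices, then two chords are disjoint and in the wrong order. This gives a $t$-inversion.

Inversions survive the following \emph{exchange}, where $r_1\le t\le2$. Apply (L1) to $n_0=(p-x)/\|p-x\|$ and $w$, obtaining $n$. If $n\cdot p'\ge n\cdot p-\eta$, then every $y\in x-\real_{\ge0}w$ has
\[
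\|p'-y\|\ge n\cdot(p'-x)>t-O(\eta).
\]
So if the vertex $p'$ is not later than $q$, then $(p',q)$ is a $(t-O(\eta))$-inversion. The vertex $q$ can be exchanged in the same way, using a vector $n'\in N$ with $n'\cdot w\le0$.

Suppose that $\ell$ does not $(1+c\eta)$-stab the vertices, for a sufficiently large constant $c$. Take an inversion, and exchange its first vertex for the $q_n$ that was stored when its second vertex arrived. We obtain a candidate $(p,q)$ that is an $r_2$-inversion at some $x$, where $r_2=1+(c-O(1))\eta$.

The line misses $B(p,r_2)\cap B(q,r_2)$. So if $\Lambda\ne\emptyset$, then $\dist(\ell,\Lambda)>r_2-r$. By separation, there is a unit vector $\nu\perp w$ with
\begin{equation}\label{eq:sep}
\nu\cdot(z_n-x)>r_2-r+r\,\nu\cdot n\qquad\text{for all }n\in N.
\end{equation}
The right-hand side is $r_2-O(\eta)$ when $\|n-\nu\|=O(\sqrt\eta)$.

\emph{The plane.} Since $w\cdot(p-q)>0$, the arc condition gives $\Lambda\ne\emptyset$. By symmetry, let $\nu=\mathsf Jw$. Then $\nu\cdot\mathsf J(p-q)>0$. By (L1), some $z_n$ with $\|n-\nu\|=O(\sqrt\eta)$ was inserted into $K_+$. All points inserted into $K_+$ are within $O(1)$ of $\ell$, so the kernel property gives $\nu\cdot(z_n-x)\le r+O(\eta)$. This contradicts~\eqref{eq:sep}.

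\emph{Higher dimensions.} If $(p,q)$ is sure, then $\Lambda\ne\emptyset$, and \eqref{eq:sep} contradicts the bound $r_1$. So it is not sure.

The line $2$-stabs every pair $(v_1,v_j)$. Otherwise, exchanging $v_j$ for some $q_{n'}$ would give an $r$-inversion of markers. Thus all vertices are within distance $4$ of $\real_{\ge0}w$. Write $p=sw+y$ with $s\ge0$ and $\|y\|\le4$, and let $g=w\cdot(p-q)>0$. Then $g\le s+8$ and $\|p-q\|\le g+4$. As the pair is not sure,
\[
sg=(p-q)\cdot p-(p-q)\cdot y\le7(g+4).
\]
Considering $s\ge14$ and $s<14$ separately, we get $g=O(1)$ and $sg=O(1)$. Also $r_2^2<\|p-x\|^2\le r_1^2+g^2$, so $g\ge\sqrt\eta$.

Both $|w\cdot(p-x)|$ and $|w\cdot(q-x)|$ are less than $g$. So the exchange vectors $n,n'$ of $p,q$ satisfy $|n\cdot w|,|n'\cdot w|\le g+O(\sqrt\eta)=O(g)$. Therefore $|n\cdot p|=O(1)$ and $|n'\cdot q|=O(1)$, with constants that do not depend on $c$ or $C$. For large $C$, there is then a marker $p'$, not later than $p$, with $n\cdot p'\ge n\cdot p-\eta$. There is also a marker $q'$, not earlier than $q$, with $n'\cdot q'\ge n'\cdot q-\eta$. They form an $(r_2-O(\eta))$-inversion, contrary to the acceptance of $\ell$.
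\end{proof}

\begin{theorem}\label{thm:small}
For all $\eps\in(0,1)$ and $\delta>0$, a streaming algorithm produces a curve $\sigma$ with $d_F(\sigma,\tau)\le(1+\eps)\delta$ and $|\sigma|\le2\kappa(\tau,\delta)-2$, within the following bounds.
\begin{itemize}
\item For $d=2$: $O(\eps^{-1/2})$ working storage, and $O(\eps^{-5/2})$ amortized time per vertex.
\item For $d\ge3$: $O(\eps^{-(d+1)/2})$ working storage, and $O(\eps^{-(5d-3)/2})$ time plus $O(\eps^{1-d})$ kernel insertions per vertex.
\end{itemize}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:sound} and (F2) bound the error. If some segment has error at most $1$ for the current run, extend it to the two unit spheres and round its ends to the nets. By Lemma~\ref{lem:complete}, the corresponding line is accepted. So the count in Theorem~\ref{thm:main} applies with $h=1$. The storage is dominated by the kernels for $d=2$ and by the $O(|N|/\eta)$ markers for $d\ge3$. Each vertex causes $O(|N|^2)$ insertions and $O(\eta^{2-2d})$ tests, and a test scans the storage once.
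\end{proof}

\section{Lower bounds}

In this section an algorithm keeps $S$ bits between consecutive vertices. It may use unlimited time and random bits. We again take $\delta=1$.

\subsection{Construction}

We work in a plane. In $\real^d$, projecting the output onto this plane increases neither its error nor its size. Let $s=1/30$. The streams use only seven points:
\[
W=(-3,0),\qquad E_0=(3,0),\qquad E_1=(6,0),
\]
\[
P=(s,-1),\qquad Q=(s,1),\qquad P'=(-s,-1),\qquad Q'=(-s,1).
\]
A \emph{round} with bit $b$ is the sequence $W,P,Q,E_b,P',Q'$. A \emph{block} consists of $m$ rounds followed by one of two \emph{endings}:
\[
\text{ending A: }\ W,P,Q',E_0,\qquad\qquad\text{ending B: }\ W,Q,P',E_0.
\]
The stream $\tau$ consists of $T$ blocks. The occurrences of $W$, $E_0$ and $E_1$ are its \emph{turns}. There are $T(2m+2)$ turns, alternately on the left and on the right.

\subsection{Analysis}

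Let $\eps\le1/2000$, and call $\sigma$ \emph{valid} if $d_F(\sigma,\tau)\le1+\eps$. Call a point $(x,y)$ \emph{outer} if $|x|\ge3/2$. Split the sequence of outer vertices of $\sigma$ into maximal \emph{groups} in which $x$ has a constant sign.

\begin{lemma}\label{lem:groups}
The groups of a valid curve correspond, in order, to the turns of $\tau$. The group of a turn $E_b$ determines $b$. Moreover, $\kappa(\tau,1)=T(2m+2)$.
\end{lemma}
\begin{proof}
The part of $\tau$ with $|x|\ge1/4$ consists of one subcurve around each turn. Every outer point of $\sigma$ is matched into such a subcurve on its own side. A point matched to a turn is outer. From it, move along its edge to a vertex without decreasing $|x|$. All points on the way are outer, so this vertex is matched into the same subcurve. This gives the correspondence. The largest $x$ in the group is at most $4+\eps$ for $E_0$ and at least $5-\eps$ for $E_1$.

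It remains to find a curve with error at most $1$ and one vertex per turn. The line $y=(x+s)/7$ contains, from left to right, the points
\[
a_1=(-3s,-2s/7),\qquad a_2=(-s,0),\qquad a_3=(s,2s/7).
\]
We have $\|a_1-P\|^2=(2/15)^2+(104/105)^2<1$. Also, $a_2$ is at distance $1$ from $P'$ and $Q'$, and $a_3$ is within $1$ of $Q$. So this line $1$-stabs $(P,Q)$ and $(P,Q')$ when directed to the right, and $(P',Q')$ when directed to the left. Its mirror image $y=(s-x)/7$ $1$-stabs $(P,Q)$ and $(Q,P')$ to the right, and $(P',Q')$ to the left.

Use the first line for each block with ending A, and the second for each block with ending B. Move each turn vertically onto the line of its block, which is a distance of at most $(6+s)/7<1$. The moved turns form the required curve.
\end{proof}

A block is \emph{tight} if its $2m+2$ groups are single vertices that are consecutive in $\sigma$. Each block that is not tight contributes at least one vertex beyond $\kappa(\tau,1)$.

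\begin{lemma}\label{lem:tight}
Let $F(x,y)=y-sx$. In a valid curve, let $u$ be the first vertex of a tight block. If $F(u)>0$, the block has ending B. Otherwise it has ending A.
\end{lemma}
\begin{proof}
Let $G(x,y)=-y-sx$. Since $1+\eps<\sqrt{1+s^2}$, we have $F<0$ on $B(P,1+\eps)$ and $F>0$ on $B(Q',1+\eps)$. Likewise, $G<0$ on $B(Q,1+\eps)$ and $G>0$ on $B(P',1+\eps)$. In a tight block, the edge between two consecutive groups $(1+\eps)$-stabs the two vertices of $\tau$ between the corresponding turns.

Let $F(u)>0$. The first edge passes near $P$, so it ends with $F<0$. The second passes near $Q'$, so it ends with $F>0$. By induction, the edge of the ending starts with $F>0$. Along one edge, $F$ cannot be positive, then negative, and then positive again. This excludes ending A.

Let $F(u)\le0$. Since $F+G=-2sx$ is positive at $u$, we have $G(u)>0$. The same argument with $G$, $Q$ and $P'$ excludes ending B.
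\end{proof}

\begin{theorem}\label{thm:lbh}
Let $d\ge2$ and $0\le\eps\le1/2000$. For every algorithm with $S$ bits of storage and every $T\ge1$, there is a stream $\tau$ with $T(6S+22)$ vertices and $\kappa=\kappa(\tau,1)=T(2S+8)$ on which, with probability greater than $1/3$,
\[
d_F(\sigma,\tau)>1+\eps\qquad\text{or}\qquad|\sigma|\ge\kappa+\frac{\kappa}{48(S+4)}.
\]
Hence size $(1+1/h)\kappa+o(\kappa)$ requires $\Omega(h)$ bits, and size $\kappa$ requires $\Omega(n)$ bits on streams of at most $n$ vertices.
\end{theorem}
\begin{proof}
Let $m=S+3$. Choose all bits and endings independently and uniformly. Fix a block, and consider the moment just before its ending is read. Let $t$ be the number of turns in earlier blocks. Let $\mathcal E$ be the event that the vertices written by this moment form more than $t$ groups.

If $\mathcal E$ occurs, the first vertex of group $t+1$ is already fixed, independently of the ending. By Lemma~\ref{lem:tight}, the probability that $\mathcal E$ occurs, $\sigma$ is valid and the block is tight is at most $1/2$.

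If $\mathcal E$ fails and $\sigma$ is valid, then all groups of the block are produced later. They can be located by counting groups from the end of $\sigma$, and by Lemma~\ref{lem:groups} they determine the $m$ bits of the block. Once the later input and the random bits are fixed, the later part of $\sigma$ depends only on the $S$ stored bits. So this case has probability at most $2^{S-m}=1/8$.

Let $\mathcal V$ be the event that $\sigma$ is valid and $|\sigma|<\kappa+T/24$. If the theorem were false, we would have $\Pr[\mathcal V]\ge2/3$. For each block, the probability that $\mathcal V$ occurs and the block is not tight would then be at least $2/3-1/2-1/8=1/24$. So in some outcome in $\mathcal V$, at least $T/24$ blocks would not be tight. This contradicts the definition of $\mathcal V$.
\end{proof}

The second bound encodes a set by well-separated directions, as in known lower bounds for streaming extent problems~\cite{AS}. It uses only that the output must be a segment when $\kappa=2$.

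\begin{theorem}\label{thm:lbe}
Let $d\ge2$ and $0<\eps\le1/2000$. Suppose that an algorithm achieves error $(1+\eps)\delta$ and size $2\kappa(\tau,\delta)-2$ with probability at least $2/3$. Then it needs $\Omega(\eps^{-(d-1)/2})$ bits.
\end{theorem}
\begin{proof}
In the index problem, Alice has a set $X\subseteq\{1,\ldots,M\}$, and Bob must decide from one message whether his index $i$ is in $X$. This requires $\Omega(M)$ bits, even with shared randomness~\cite{KNR}.

Choose $M=\Omega(\eps^{-(d-1)/2})$ unit vectors with $n_i\cdot n_j\le1-18\eps$ for $i\ne j$. For $j=1,\ldots,M$, Alice feeds the algorithm $n_j/2$ if $j\in X$, and the origin otherwise. She sends the storage and the number of vertices written, capped at $3$. Bob puts $z=-(\frac12+3\eps)n_i$ and feeds $z-n_i$ and $z+3n_i$.

For $j\ne i$, we have $\|z-n_j/2\|^2\le(1+3\eps)^2-18\eps(\frac12+3\eps)\le1$. So if $i\notin X$, the segment from $z$ to $z+3n_i$ has error at most $1$, and a correct output has two vertices. If $i\in X$, the coordinate of $\tau$ along $n_i$ drops by $2+3\eps$ and then rises by $4$. No segment has error at most $1+\eps$, so a correct output has at least three vertices. Bob can tell these cases apart.
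\end{proof}

\section{Streaming $\pmb k$-simplification}

\subsection{Algorithm}

We run several copies of {\sc Follow} with interleaved tolerances, and a copy that fails restarts on its own output. This scheme is due to Filtser and Filtser~\cite{FF} and is also used in~\cite{CHJ}.

Let $\gamma=\eps/10$ and $M=\lceil\log_{1+\gamma}(1/\gamma)\rceil$. For $0\le l<M$, copy $l$ takes its tolerance from $D_l=\{(1+\gamma)^{l+Mt}:t\in\mathbb Z\}$. It runs {\sc Follow} with $\gamma$ in place of $\eps$. It \emph{overflows} when its curve reaches $k+1$ vertices. For a curve $\xi=(x_1,\ldots,x_{k+1})$, let $\Delta(\xi)=\min_{2\le j\le k}\dist(x_j,x_{j-1}x_{j+1})$.

To execute {\sc Restart}$(\xi,\delta)$, copy $l$ tries the values $\delta'\in D_l$ with $\delta'>\delta$ and $\delta'\ge\Delta(\xi)/4$ in increasing order. It stops when a new run with tolerance $\delta'$ reads $\xi$ without overflow. This run then continues on the stream.

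At first we simply store the input. Whenever the stored curve $\xi$ has $k+1$ vertices and $\Delta(\xi)=0$, we delete a redundant vertex. The first time that $\Delta(\xi)>0$, every copy calls {\sc Restart}$(\xi,0)$. Afterward, a copy with tolerance $\delta$ that overflows with curve $\xi$ calls {\sc Restart}$(\xi,\delta)$. We report the curve of the copy with the least tolerance.

\subsection{Analysis}

The next lemma is a special case of a bound of Agarwal et al.~\cite{AHMW}. We include a proof.

\begin{lemma}\label{lem:delta}
If $|\xi|=k+1$, then $\Delta(\xi)/4\le\opt_k(\xi)\le\Delta(\xi)$.
\end{lemma}
\begin{proof}
Deleting a vertex gives the upper bound. For the lower bound, cut $\xi$ at the midpoints of all edges except the first and the last. This gives $k-1$ parts, and an optimal curve has at most $k-2$ interior vertices. So some part $(y,x_j,y')$ is matched to a segment, and $\dist(x_j,yy')\le2\opt_k(\xi)$. Every point of $yy'$ has the form $x_j+t(z-x_j)$ with $t\ge1/2$ and $z\in x_{j-1}x_{j+1}$. Hence $\Delta(\xi)\le4\opt_k(\xi)$.
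\end{proof}

\begin{theorem}\label{thm:k}
For all $k\ge2$ and $\eps\in(0,1)$, a streaming algorithm maintains a curve $\sigma$ with $|\sigma|\le k$ and $d_F(\sigma,\tau)\le(1+\eps)\opt_k(\tau)$. It uses $O(k\eps^{-3d-2}\log\frac2\eps)$ working storage and $O(k\eps^{-5d-3}\log\frac2\eps)$ time per vertex.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:follow}, an overflow shows that $\opt_k$ of the input of the run exceeds the tolerance. Consecutive elements of $D_l$ have ratio at least $1/\gamma$. So by Lemma~\ref{lem:delta}, {\sc Restart} makes at most two trials. This gives the bounds on storage and time.

Let copy $l$ have tolerance $\delta$, and let $\tau'$ be the input of its current run. We claim that
\[
d_F(\tau',\tau)\le2\gamma\delta,\qquad\text{and}\qquad\opt_k(\tau)\ge(1-2\gamma)\delta''\ \text{ for all }\delta''\in D_l\text{ with }\delta''<\delta.
\]
Appending a vertex preserves both statements. Consider a call {\sc Restart}$(\xi,\delta)$ that chooses $\delta'$. We have $d_F(\xi,\tau)\le(1+3\gamma)\delta$, which is at most $2\gamma\delta''$ for every $\delta''>\delta$ in $D_l$. This gives the first statement for $\delta'$. If $\delta''\le\delta$, the overflow gives $\opt_k(\tau)\ge\delta-2\gamma\delta$. If $\delta<\delta''<\delta'$, then $\opt_k(\xi)>\delta''$, by Lemma~\ref{lem:delta} or by a failed trial. So $\opt_k(\tau)\ge\delta''-2\gamma\delta''$, and the claim follows.

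Now let $\delta$ be the least current tolerance. The number $\delta/(1+\gamma)$ belongs to some $D_l$ and is below the tolerance of copy $l$. Therefore
\[
d_F(\sigma,\tau)\le(1+3\gamma)\delta\le\frac{(1+3\gamma)(1+\gamma)}{1-2\gamma}\opt_k(\tau)\le(1+\eps)\opt_k(\tau).\qedhere
\]
\end{proof}

\section{Conclusion}

For every small fixed $\eps$, a streaming algorithm can come within a factor $1+1/h$ of the optimal size in storage proportional to $h$, and no less storage will do. For size $2\kappa-2$ in the plane, the upper and lower bounds agree up to the length of a word.

Two gaps remain. For size $2\kappa-2$ and $d\ge3$, the exponent of $1/\eps$ lies between $(d-1)/2$ and $(d+1)/2$. For $h\ge2$, it lies between $(d-1)/2$ and $3d+1$. The exponents in Theorem~\ref{thm:main} are below $\alpha$ for $d\ge4$ but above it for $d\in\{2,3\}$, so reducing them in the plane would be the most useful next step.

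\end{document}
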